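# On the Instability of Least-Squares Learning under Weak Feedback

Claude

*Autonomous unpublished manuscript*

**Abstract.** Almost-sure convergence theorems for least-squares learning with several lagged endogenous variables rely on a "projection facility" that overrides the agents' estimates. I show that this device cannot be dropped, even when equilibrium is unique and the map from perceived to actual dynamics is an arbitrarily strong contraction. For an open and dense set of two-lag cobweb economies with weak feedback, prices explode with positive probability from every initial condition. The same construction shows that an arbitrarily small error in the assumed input gain can destabilize the Åström–Wittenmark self-tuning regulator. With two markets, one lag suffices for explosion.

## 1 Introduction

Forecasters who act on their forecasts generate the data they will later study. Consider producers who regress a price on its own past values and choose output accordingly. Their output moves the price, and the price enters the next regression. If forecasts have only a slight effect on prices, must the producers learn the rational-expectations equilibrium?

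With well-behaved exogenous regressors, the answer is positive (Bray and Savin (1986)). Lagged prices are harder to handle, because a bad estimate can make the regressors themselves explosive. Marcet and Sargent (1989) obtain almost-sure convergence by adding a projection facility, which resets estimates that leave a suitable neighborhood of equilibrium. Evans and Honkapohja (1998) remove this device and obtain, for models with lags, local results in the form of probability bounds.

The global question is old. Kottmann and Kuliberda (1990) single out lagged endogenous variables as the main gap in the convergence theory for limited feedback. Zenner (1996) analyzes least squares with one lag. For several lags, Zenner (1994) proves almost-sure convergence under limited feedback, but with a stochastic gradient algorithm in place of least squares.

The closest negative results are due to Grandmont and Laroque (1991) and Grandmont (1998). Their agents iterate an estimated law of motion to forecast a future variable. The estimate therefore enters the dynamics nonlinearly, and large estimates reinforce themselves. The cobweb model has no such channel: under weak feedback, every belief induces a law of motion that is much closer to equilibrium than the belief itself. To my knowledge, whether least squares converges globally in this model with two or more lags has remained open.

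I show that it need not. The main result produces exponential explosion for an open and dense set of two-lag economies with weak negative feedback. The agents use the correct lag length, and the shocks may be Gaussian.

The result also answers a question in adaptive control. The regulator of Åström and Wittenmark (1973) fixes the input gain at a guess and estimates the other coefficients by least squares. Guo and Chen (1991) prove stability when the guess is exact, and Liu (2026) proves it when the gain is estimated too. Xu and Li (2019) obtain instability from a specially designed disturbance sequence. I show that a slightly wrong guess can produce instability under i.i.d. noise.

The proof constructs an attracting cycle of growth rates, and it borrows three ideas from dynamical systems. Attracting cycles arise near tangencies (Newhouse (1974)). Long orbits of a singularly perturbed map can be built by contraction in a space of sequences (Aubry and Abramovici (1990)). Orbits can be closed by exploiting an irrational ratio between rates of expansion and contraction (see Li and Turaev (2024)). I use no theorem from these papers.

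## 2 The Model

A scalar variable evolves according to

$$y_t=\delta_1y_{t-1}+\delta_2y_{t-2}+\rho y_t^e+w_t, \tag{1}$$

where $y_t^e$ is the agents' forecast of $y_t$. The shocks $w_t$ are i.i.d., with mean zero, finite variance and support $\mathbb R$.

Let $x_t=(y_t,y_{t-1})^\top$. The forecast is $y_t^e=\theta_{t-1}^\top x_{t-1}$, where $\theta_t$ is the least-squares estimate:

$$R_t=R_{t-1}+x_{t-1}x_{t-1}^\top,\qquad R_t\theta_t=R_{t-1}\theta_{t-1}+x_{t-1}y_t. \tag{2}$$

An initial condition consists of $x_0$, $\theta_0$ and a positive definite $R_0$.

*The rational-expectations benchmark*

A fixed belief $\theta$ induces the actual coefficients $\delta+\rho\theta$, where $\delta=(\delta_1,\delta_2)^\top$. For $|\rho|<1$, this map is a global contraction with fixed point $\theta^*=\delta/(1-\rho)$. In particular, equilibrium is unique and globally expectationally stable. When $|\rho|$ is small, every $\delta$ with a stationary equilibrium lies in $(-3,3)^2$.

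*Example 2.1: A cobweb market*

Let $y_t$ be a price, measured as a deviation from its steady state. Demand is $-y_t+\delta_1y_{t-1}+\delta_2y_{t-2}+w_t$, so that past prices act as reference points. Supply is $|\rho|y_t^e$. Market clearing gives (1) with $\rho<0$, and weak feedback means inelastic supply.

Call $(\rho,\delta_1,\delta_2)$ *explosive* if, for every initial condition and every shock distribution as above,

$$\Pr\big(|y_{t+1}|\ge 2|y_t|>0\text{ for all large }t\big)>0 .$$

When equilibrium is stationary, this rules out almost-sure convergence to $\theta^*$. Indeed, $w_t=o(t)$ almost surely, so $\theta_t\to\theta^*$ would imply $y_t=o(t)$.

## 3 Analysis

**Proposition 1.** *There is $\rho_0>0$ such that the explosive parameters contain an open and dense subset of $(-\rho_0,0)\times(-3,3)^2$. This subset is dense in every slice on which $\delta_2$ is fixed.*

**Proof.** Write $\rho=-h^2$, with $h>0$ small. Throughout, $C$ denotes positive constants that do not depend on $h$.

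*Step 1: Reduction to a cycle of growth rates*

Let $r_t=y_t/y_{t-1}$. Then (2) is a weighted regression of $r_t$ on a constant and $1/r_{t-1}$. Consider the six-dimensional state $s_t=(r_t,\theta_t,R_t/y_t^2)$, and write

$$\theta_t=\binom{\alpha}{\beta},\qquad \frac{R_t}{y_t^2}=\omega\begin{pmatrix}1&\bar p\\ \bar p&\bar p^2+V\end{pmatrix},\qquad \bar r=\alpha+\beta\bar p .$$

Put $p=1/r$, $\Delta=p-\bar p$ and $\kappa=\omega/(1+\omega)$. The updating formulas for weighted means and covariances give the next state:

$$\begin{gathered}
r'=\delta_1+\delta_2p+\rho(\bar r+\beta\Delta)+w_{t+1}/y_t,\\
\bar p'=p-\kappa\Delta,\qquad \bar r'=r'-\kappa(r'-\bar r),\qquad \omega'=(1+\omega)/r'^2,\\
V'=\kappa\Big(V+\frac{\Delta^2}{1+\omega}\Big),\qquad 
\beta'=\frac{(1+\omega)V\beta+\Delta(r'-\bar r)}{(1+\omega)V+\Delta^2}.
\end{gathered}\tag{3}$$

An *explosive cycle* is a periodic orbit of the noise-free map (3) along which $\omega,V>0$ and $|r|>2$, and whose multipliers all lie inside the unit circle. By the implicit function theorem, the parameters that admit such a cycle form an open set.

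**Lemma 1.** *Parameters that admit an explosive cycle are explosive.*

*Proof.* Let $s^*$ be a point of the cycle and $P$ its period. In a suitable norm, the $P$-period map contracts a small open ball $U$ around $s^*$. Hence there is $\varepsilon>0$ with the following property. Starting in $U$, and as long as $|w_{t+1}/y_t|\le\varepsilon$, the state returns to $U$ every $P$ periods and $|r_t|>2$.

If $s_T\in U$, explosion therefore follows whenever $|w_{T+k+1}|\le\varepsilon2^k|y_T|$ for all $k\ge0$. By Markov's inequality, this has conditional probability at least $1-2E|w_1|/(\varepsilon|y_T|)$.

It remains to reach $U$ with $|y_T|$ large. Let $(y_t^*,\theta_t^*,R_t^*)$ be a noise-free path whose state starts at $s^*$. From any initial condition, suppose that the shocks produce $y_t=y_t^*$ for $1\le t\le T$. By (2), the differences $R_T-R_T^*$ and $R_T\theta_T-R_T^*\theta_T^*$ do not depend on $T\ge2$. Since $|y_T^*|\to\infty$, we have $s_T\in U$ when $T$ is a large multiple of $P$.

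The same holds for nearby paths. These have positive probability, because $(w_1,\dots,w_T)\mapsto(y_1,\dots,y_T)$ is a homeomorphism of $\mathbb R^T$. ∎

From now on there is no noise and $\delta_2$ is fixed. The task is to find explosive cycles for a dense set of $(h,\delta_1)$.

*Step 2: A five-period return map*

Given a state, define $B$ by $1/\bar p=\delta_1+\rho B$, and put

$$u=\frac1{h^5|B|},\qquad \nu=\frac{\delta_1}{B}=h^2\eta .$$

Measure growth rates in units of $B$, and hence $\alpha,\beta,\bar p,V$ in units of $B,B^2,B^{-1},B^{-2}$. In these units, (3) changes in three places. The coefficient $\delta_1$ becomes $\nu$, the coefficient $\delta_2$ becomes $h^{10}u^2\delta_2$, and $\omega'=(1+\omega)/(Br')^2$. Note that $B^{-2}=h^{10}u^2$.

With $c=1/\bar p=\nu-h^2$, define coordinates $v\in\mathbb R$ and $\xi\in\mathbb R^4$ by

$$\begin{gathered}
r=d=-h^{-5}v,\qquad \alpha=(1+\xi_1)\frac{c(1-d)}{1-c},\qquad \beta=(1+\xi_2)\frac{c(d-c)}{1-c},\\
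V=(1+\xi_3)\frac{(1/c-1)^2}{(Bc)^2},\qquad \omega=\frac{1+\xi_4}{(Bd)^2}.
\end{gathered}\tag{4}$$

At $\xi=0$, the regression line passes through $(1,c)$ and $(1/c,d)$. A *round* consists of the next five periods. Denote their growth rates by $g,a,b,c^+,d^+$.

Treat $h,\eta,\xi,u,v$ as independent variables. The *limit set* is given by

$$h=\eta=0,\qquad \xi=0,\qquad 0\le u\le1,\qquad 1/5\le|v|\le4 .$$

When $v$ is replaced by the coordinate $e$ below, the last condition becomes $1/4\le|e|\le2$. The symbol $O_k$ denotes $h^k$ times a function that is analytic near the limit set. The symbol $O_\xi$ denotes such an analytic function that vanishes at $\xi=0$. These remainders can be differentiated, and all bounds are uniform in $|\delta_2|\le3$.

**Lemma 2.** *For $\sigma=\pm1$, there are functions $m_\sigma=1+\sigma h+h^2+O(h^3)$ and $k_\sigma=2+O(h)$ of $h$ alone with the following properties. Near $v=\sigma$, the variable $e$ defined by $b-a=h^5m_\sigma e$ can replace $v$ as a coordinate. If $1/4\le|e|\le2$, the state at the end of the round has $B'=-\mu B$ and $\operatorname{sign}v'=\operatorname{sign}e$. Moreover,*

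$$\mu=m_\sigma-k_\sigma\nu+O_4+O_\xi,\qquad \partial\mu/\partial e=-h^5(1+o(1)), \tag{5}$$

$$\xi'=O_6, \tag{6}$$

$$h^5e'=F:=A\cdot\Big(1-\frac{h^2}2+\frac52\nu-\frac{|e|}{e^2+u^2}+O_3+O_\xi\Big). \tag{7}$$

*Here $A$ is analytic and equals $1+|e|/(e^2+u^2)$ on the limit set, and $o(1)$ vanishes as $(h,\eta,\xi)\to0$.*

I call $\sigma$ the *type* of the round. Type $+$ raises $|B|$ by a fraction of about $h$, and type $-$ lowers it by about the same fraction.

*Proof.* Initially $V=O_2$, $\omega=O_{20}$, $\beta=O_{-3}$ and $\bar r=O_{-5}$. In the first three applications of (3), $\Delta$ has exact order $h^{-2}$, $h$ and $1$, respectively, and $V/\Delta^2$ is $O_6$, $O_{14}$ and $O_{14}$. The resulting states are as follows.

| After | $\bar p$ | $\bar r$ | $V$ | $\omega$ | $\beta$ |
|---|---|---|---|---|---|
| $g$ | $1/d+O_{18}$ | $g+O_{15}$ | $O_{16}$ | $O_{12}$ | $O_{-3}$ |
| $a$ | $1/g+O_{13}$ | $a+O_{11}$ | $O_{14}$ | $\frac{1+O_{12}}{(Ba)^2}$ | $O_{-2}$ |
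| $b$ | $1/a+O_{10}$ | $b+O_{10}$ | $\frac{(1/a-1/g)^2(1+O_{10})}{(Ba)^2}$ | $\frac{1+O_{10}}{(Bb)^2}$ | $(b-a)O_0+O_{11}$ |

At $\xi=0$, the slopes in the first two rows are $cd(1+O_4)$ and $g(a-g)(1+O_4)$. The growth rates at $\xi=0$ are therefore

$$\begin{aligned}
g&=\nu-\frac{\rho cd}{1-c}(1+O_5),\\
a&=\nu+\rho g-(1-c)(1-\nu/g)+O_4,\\
b&=\nu+\rho a-\rho(g-a)^2/a+O_4 .
\end{aligned}\tag{8}$$

Put $\gamma=hg$. The functions $\gamma,a,b$ are analytic, and on the limit set they equal $v,-1,-v^2$. Thus $b-a=h^5m_\sigma e$ determines $v$ near $\sigma$ as an analytic function of $(h^5e,h,\eta,\xi,u)$.

Now $b-a=O_5$. Write $\mu=-b$ for the moment. At $\xi=0$, the last two lines of (8) become

$$\mu=1+h^2+h\gamma-2\nu-h\nu/\gamma+O_4,\qquad (\gamma+h\mu)^2=\mu\big((1+h^2)\mu+\nu\big)+O_4 .$$

The second equation gives $\sigma\gamma=\mu(1-\sigma h+h^2/2)+\nu/2+O_4$. Substitution in the first gives

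$$\mu\,(1-\sigma h+h^2-\sigma h^3/2)=1+h^2-(2+\sigma h/2)\nu+O_4 .$$

This defines $m_\sigma$ and $k_\sigma$ and yields the first part of (5). It also yields, at $\xi=0$,

$$|\gamma|=1+\frac{h^2}2-\frac32\nu+O_3,\qquad \chi:=1-\frac ag=m_\sigma+O_3 . \tag{9}$$

The same calculation applies when $b=a$. The second part of (5) holds because $\mu=-a-h^5m_\sigma e$ and $\partial a/\partial v=0$ on the limit set.

In the fourth period, $\Delta=-h^5m_\sigma e(1+O_5)/a^2$ and $\beta=O_5$, so $c^+=\nu+\rho b+O_{10}$. This time $V$ and $\Delta^2$ are both $O_{10}$, and the new slope is

$$\beta^+=h^{-5}a^2(b-c^+)\frac{m_\sigma e}{m_\sigma^2e^2+u^2\chi^2}(1+O_5).$$

The other new values are $\bar p=1/b+O_{15}$, $\bar r=c^++O_{10}$, $V=O_{20}$ and $\omega=(1+O_{10})/(Bc^+)^2=O_6$.

In the fifth period, $d^+=\rho\beta^+(1/c^+-1/b)(1+O_5)$ and $V/\Delta^2=O_{24}$. Up to factors $1+O_6$, the new regression coefficients are those of the line through $(1/b,c^+)$ and $(1/c^+,d^+)$. Up to such factors, we also have

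$$\bar p=\frac1{c^+},\qquad V=\frac{(1/c^+-1/b)^2}{(Bc^+)^2},\qquad \omega=\frac1{(Bd^+)^2}.$$

Comparison with (4) gives $B'=B(b+O_6)$ and (6). The $O_6$ correction to $\mu$ does not affect (5). On the limit set, $v'=e/(e^2+u^2)$, which proves the claim about signs.

Finally, $\nu'=-\nu/\mu$. Applied to the next round, the first line of (8) gives $g'=\nu'-\rho^2\beta^+(1+O_5)/b^2$. At $\xi=0$ we have $c^+-b=m_\sigma(1+h^2-\nu)+O_3$, and hence

$$\gamma'=(1+h^2-\nu)\frac{e}{e^2+u^2}+O_3+O_\xi .$$

As a function of $\gamma'$, the difference $b'-a'$ equals $1-\gamma'^2$ on the limit set. By (9), it has a simple zero at

$$|\gamma'|=1+\frac{h^2}2+\frac32\nu+O_3+O_\xi .$$

Factoring out this zero, and absorbing factors that equal one on the limit set into $A$, gives (7). ∎

*Step 3: Chains and loops*

Allow the enlarged range $|\delta_1|\le h^{-5/2}$, on which $|\eta|\le\sqrt h$. Introduce a parameter $|\tau|\le4$.

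A *chain* is an orbit of rounds $j\in\mathbb Z$ with three properties:

- The type $\sigma_j$ is $-$ for $j<0$ and $+$ for $j\ge0$.
- The sign of $B_j$ is $(-1)^j$.
- Round $0$ is *critical*, meaning that $F_e=h^5\tau$ there.

Reversing the signs of all $B_j$ is equivalent to replacing $\delta_1$ by $-\delta_1$.

A *loop* consists of two finite pieces of this form, joined end to end in a circle. Piece $i$ has indices $-M_i\le j<N_i$ and parameter $\tau_i$, and the signs in piece 2 are reversed. I require $N_1+M_2$ and $N_2+M_1$ to be odd, so that the signs match at the two junctions. Equations (6) and (7) are imposed across the junctions, but $|B|$ is allowed to jump there. The gaps are

$$D_1=\log\big|B^{(1)}_{N_1}/B^{(2)}_{-M_2}\big|,\qquad D_2=\log\big|B^{(2)}_{N_2}/B^{(1)}_{-M_1}\big| .$$

A loop with $D_1=D_2=0$ is a periodic orbit.

Chains and loops are constructed in the same way. Take a sequence $z_j=(e_j,h^{-5}\xi_j)$ with $1/4\le\sigma_{j+1}e_j\le2$ and $|\xi_j|\le h^5$, and update it as follows.

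(i) At a critical round, solve $F=h^5e_1$ and $F_e=h^5\tau$ for $u_0$ and a new $e_0$, both near $1/2$. This is possible because $F=F_e=0$, $F_u=4$ and $F_{ee}=8$ at that point of the limit set. By (7),

$$\frac1{2u_0}=1-\frac{h^2}2+\frac52\nu_0+O(h^3). \tag{10}$$

(ii) Generate the other $u_j$, forward and backward, from $u_{j+1}=u_j/\mu_j$. By (5), $u_j\le u_0\exp(-0.9h|j|)$. In particular, $u_j\le1/2-h/3$ for $j\ne0$.

(iii) For $j\ne0$, solve $F=h^5e_{j+1}$ for a new $e_j$ with $1/2\le\sigma_{j+1}e_j\le2$. On this interval, $|e|/(e^2+u_j^2)$ falls from above $1+h/2$ to at most $1/2$, at a rate of at least $h/C$. After division by $A$, the other terms of the equation are $1+O(h^2)$ in the $C^1$ norm. The root is therefore unique, and $|F_e|\ge h/C$ there.

(iv) Compute the new $\xi_{j+1}$ from (6).

The derivatives of $\log\mu$ are $O(h^5)$ in $z$ and $O(h^2)$ in $u$, including the dependence through $\eta$. Also, $\sum_ju_j=O(1/h)$. In the supremum norm on $z$, the Lipschitz constant of $u_j$ is thus

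$$O\big(h^5(1+|j|)u_j\big)=O(h^4).$$

That of the new $e_j$ is $O(h^3)$, and that of the new $h^{-5}\xi_j$ is $O(h)$. The update is a contraction, uniformly in the lengths. Its fixed point is the required chain or loop.

The fixed point is continuous in all parameters. It is analytic in $(\tau,\delta_1)$, since the same estimates hold for complex values within distance one of their ranges. Within a piece, the update at $j$ uses only indices $|i|\le|j|+1$. Hence, as all four lengths grow, a loop converges to the corresponding chain at each fixed distance from a critical round.

Next, consider the tails. At $u=\eta=0$, the implicit function theorem gives a constant solution $z^\sigma$ of (6)–(7), with $e$ near $\sigma$. It depends only on $h$, and it does so analytically. The corresponding value of $\log\mu$ is

$$G_\sigma(h)=\sigma h+h^2/2+O(h^3). \tag{11}$$

Away from the junctions, the distances $\epsilon_j=|z_j-z^{\sigma_j}|$ satisfy

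$$\epsilon_j\le Cu_j+Ch(\epsilon_{j-1}+\epsilon_j+\epsilon_{j+1}). \tag{12}$$

This is trivial when $u_j\ge1/4$. Otherwise it follows from (iii) and (iv), because $|F_e|\ge1/C$. Let $n_j$ be the distance to the nearest junction, with $n_j=\infty$ in a chain. Iterating (12) gives $\epsilon_j\le C(u_j+2^{-n_j})$. By (5),

$$\mu_j=\exp G_{\sigma_j}-k_{\sigma_j}\nu_j+O\big(h^4(u_j+2^{-n_j})\big). \tag{13}$$

For a chain, the limits

$$S^\pm(\tau,\delta_1)=\lim_{j\to\pm\infty}\big(\log|B_j|-jG_\pm\big)$$

therefore exist. They are jointly continuous in $(h,\tau,\delta_1)$ and analytic in $(\tau,\delta_1)$.

To estimate them, let $l_\sigma=k_\sigma/(1+\exp G_\sigma)=1+O(h)$. On the half of the chain with type $\sigma$, put $X_j=|B_j|-(-1)^jl_\sigma\delta_1$. Then (13) reads

$$X_{j+1}=X_j\exp G_\sigma+O(1/h).$$

Summing the geometrically discounted errors gives $\exp S^\sigma=X_0+O(h^{-2})$. By (10),

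$$\exp S^\pm=2h^{-5}-h^{-3}+\tfrac32\delta_1+O(h^{-2}). \tag{14}$$

Let $S=S^++S^-$. As the four lengths tend to infinity, $D_2-N_2G_+-M_1G_-$ stays bounded, and

$$D_1-D_2-(N_1-N_2)G_+-(M_2-M_1)G_-\ \longrightarrow\ S(\tau_1,\delta_1)-S(\tau_2,-\delta_1). \tag{15}$$

Both statements hold uniformly on compact parameter sets with $h>0$. To see this, sum the terms $\log\mu_j-G_{\sigma_j}$. By (13), the terms far from the critical rounds and the junctions have a uniformly small sum. Near a critical round, the terms converge to those of the chain. Near the two junctions, the patterns of types agree and $u_j\to0$. The argument for (12), applied to the difference between the two junction sequences, shows that this difference tends to zero. The junction contributions thus cancel in $D_1-D_2$.

*Step 4: The multipliers of a loop*

In this step, $o(1)$ refers to $h\to0$. By Lemma 2, the Jacobian of a round in the coordinates $(h^5e,\log u,\xi)$ is

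$$J=\begin{pmatrix}h^{-5}F_e&uF_u&O(1)\\ 1+o(1)&1+o(1)&O(1)\\ O(h)&O(h^6)&O(h^6)\end{pmatrix},$$

where the last row and column are blocks of size four. Let $\wedge^kJ$ be the matrix of $k\times k$ minors. For $k\ge3$, every such minor uses a row from the last block, so

$$\|\wedge^kJ\|\le Ch\qquad(k\ge3). \tag{16}$$

At a noncritical round, $|J_{11}|\ge h^{-4}/C$. For $k=1,2$, dividing $\wedge^kJ$ by its upper-left entry gives a block matrix $L$ with

$$L_{11}=1,\qquad L_{12}=O(1),\qquad L_{21},L_{22}=O(h).$$

For $k=1$ we also have $L_{12}=O(h)$.

Long products of these matrices are nearly of rank one. Normalize the first column and the first row of a product to $(1,\mathbf p)^\top$ and $(1,\mathbf q)$. Adding a factor on the left or on the right acts, respectively, by

$$\mathbf p\mapsto\frac{L_{21}+L_{22}\mathbf p}{1+L_{12}\mathbf p},\qquad \mathbf q\mapsto\frac{L_{12}+\mathbf qL_{22}}{1+\mathbf qL_{21}} .$$

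These maps are contractions with modulus $O(h)$, on balls of radius $O(h)$ and $O(1)$. In a product of $n$ factors, the upper-left entry is at least $2^{-n}$ in modulus, while all $2\times2$ minors are at most $(Ch)^n$. The normalized product therefore approaches $(1,\mathbf p)^\top(1,\mathbf q)$.

For a chain, the contractions define limits $\mathbf p_k$ from the rounds $j<0$ and $\mathbf q_k$ from the rounds $j>0$. Set

$$f_k(\tau,\delta_1)=(1,\mathbf q_k)\,(\wedge^kJ_0)\,(1,\mathbf p_k)^\top .$$

These functions have the same continuity and analyticity as $S$. At the critical round, $h^{-5}F_e=\tau$ and $uF_u=2+o(1)$. The vectors $\mathbf p_1,\mathbf p_2,\mathbf q_1$ are $O(h)$, as are all rows of $\wedge^2J_0$ but the first. Hence

$$f_1=\tau+o(1),\qquad f_2=\tau-2+o(1).$$

Cauchy's estimate gives $\partial f_k/\partial\tau=1+o(1)$. So $f_1$ and $f_2$ have simple zeros $\tau_1^*(h,\delta_1)$ near $0$ and $\tau_2^*(h,\delta_1)$ near $2$. These zeros are continuous, and they are analytic in $\delta_1$.

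Let $Q$ be the product of the Jacobians around a loop. Let $T_k$ be $\operatorname{tr}\wedge^kQ$, divided by the nonzero upper-left entries of the two long noncritical products. As the lengths grow,

$$T_k\longrightarrow f_k(\tau_1,\delta_1)\,f_k(\tau_2,-\delta_1)\qquad(k=1,2), \tag{17}$$

again uniformly on compact parameter sets.

*Step 5: Closing the loop*

Fix any open rectangle of pairs $(h,\delta_1)$, with $h$ small and $|\delta_1|<3$. By (11), $G_+/G_-=-1-h+O(h^2)$. This ratio is analytic at zero, so it is strictly monotone for small $h$. Choose $h_0$ in the rectangle's range at which it is irrational.

Define

$$\Gamma(h,\delta_1)=S\big(\tau_1^*(h,\delta_1),\delta_1\big)-S\big(\tau_2^*(h,-\delta_1),-\delta_1\big).$$

By (14), $\Gamma$ has opposite signs at $\delta_1=\pm h^{-5/2}$. Being analytic in $\delta_1$, it is nonconstant on every interval. Choose $\delta^-$ and $\delta^+$ in the rectangle's range with $\Gamma(h_0,\delta^-)<\Gamma(h_0,\delta^+)$. By irrationality, there are even integers $n_+,n_-$ such that

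$$n_+G_+(h_0)+n_-G_-(h_0)+\Gamma(h_0,\delta_1)$$

is negative at $\delta^-$ and positive at $\delta^+$.

Let $N_2,M_1\to\infty$ with an odd sum, keeping $N_2G_+(h_0)+M_1G_-(h_0)$ bounded. Set $N_1=N_2+n_+$ and $M_2=M_1+n_-$. Consider the loops with

$$\tau_1=\tau_1^*(h,\delta_1)+\zeta_1,\qquad \tau_2=\tau_2^*(h,-\delta_1)+\zeta_2 .$$

Let $(h,\delta_1,\zeta_1,\zeta_2)$ range over the box in which $\delta_1$ lies between $\delta^-$ and $\delta^+$, and $|h-h_0|,|\zeta_1|,|\zeta_2|\le\varepsilon$. For a small fixed $\varepsilon$ and large lengths, four sign conditions hold:

- $D_2$ has opposite signs on the faces $h=h_0\pm\varepsilon$, because $G_+/G_-$ is strictly monotone.
- $D_1-D_2$ has opposite signs on the faces $\delta_1=\delta^\pm$, by (15).
- $T_1$ has opposite signs on the faces $\zeta_1=\pm\varepsilon$, by (17), since its second factor is near $2$.
- $T_2$ has opposite signs on the faces $\zeta_2=\pm\varepsilon$, by (17), since its first factor is near $-2$.

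The Poincaré–Miranda theorem states that $n$ continuous functions on an $n$-dimensional box have a common zero if each takes opposite signs on its own pair of opposite faces. At such a zero, the loop is a periodic orbit and

$$\operatorname{tr}Q=\operatorname{tr}\wedge^2Q=0 .$$

By (16), the other nonleading coefficients of the characteristic polynomial of $Q$ tend to zero as the lengths grow. All multipliers then lie inside the unit circle. In the original units, every growth rate has modulus at least $h^{-3}/C>2$. The rectangle thus contains parameters with an explosive cycle, and Step 1 completes the proof. ∎

Three features of this result deserve comment.

*The role of collinearity*

When two successive growth rates are almost equal, the two lags are almost collinear in the observations that carry most of the weight. Weak feedback makes the next price fall far short of the forecast. Least squares attributes this surprise to the small difference between the regressors, and it produces enormous coefficients. These offset the smallness of $\rho$ and recreate the collinearity five periods later.

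*The role of the two critical rounds*

Near-collinearity also magnifies perturbations, so a typical cycle of this kind is unstable. Older observations limit the magnification. They contribute the term $u^2$ in $|e|/(e^2+u^2)$, which gives this function a turning point. One passage near the turning point cancels the trace of $Q$. A second passage cancels the next coefficient of its characteristic polynomial.

*The scope of the result*

The proposition gives no useful lower bound on the probability of explosion, or on the Lebesgue measure of the open dense set. Both may be very small. It does show that no bound on the strength of feedback guarantees almost-sure convergence, even when the lag coefficients are also small.

## 4 Two Variations

The first variation replaces the market with a single controller. The second has two markets, and it yields explosion on a whole interval of feedback strengths.

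### 4.1 A Regulator That Misjudges Its Own Influence

A controller chooses an input $u_t$ to keep the output $y_t$ near zero, where

$$y_{t+1}=ay_t+b_0u_t+b_1u_{t-1}+w_{t+1}.$$

The Åström–Wittenmark regulator fixes a guess $\hat b\neq0$ for $b_0$. It regresses $y_{t+1}-\hat bu_t$ on $\psi_t=(y_t,u_{t-1})^\top$ by recursive least squares. Given the current estimate $\vartheta_t$, it sets $u_t=-\vartheta_t^\top\psi_t/\hat b$.

The first-order case suggests a generous tolerance for error in the guess. Without noise or the lagged input, each update multiplies the closed-loop coefficient by $1-\lambda_tb_0/\hat b$, for some $\lambda_t\in[0,1)$. This leads to the familiar condition $0<b_0/\hat b<2$. With one more regressor, no interval around $b_0/\hat b=1$ guarantees global stability.

**Proposition 2.** *Fix $a$ and $\hat b\neq0$. For an open and dense set of pairs $(b_0/\hat b,\,b_1/\hat b)$ in $(1,1+\rho_0)\times(-1,1)$, the following holds. For every $\varepsilon>0$, there is a nonempty open set of initial conditions from which $|y_t|$ grows exponentially with probability at least $1-\varepsilon$.*

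All these plants are minimum phase, since $|b_1|<|b_0|$. The initial condition includes the estimate and its moment matrix.

**Proof.** Let $k=b_0/\hat b$ and $z=b_1/b_0$, and exclude the nowhere dense case $a+z=0$. Change regressors invertibly from $\psi_t$ to $x_t=(X_t,X_{t-1})^\top$ by

$$y_t=X_t+zX_{t-1},\qquad b_0u_{t-1}=X_t-aX_{t-1}.$$

Without noise, the plant becomes $X_{t+1}=aX_t+b_0u_t$. The dependent variable of the regression becomes $(1-1/k)X_{t+1}+(z+a/k)X_t$. Hence

$$\vartheta_t^\top\psi_t=(1-1/k)\,\theta_t^\top x_t+(z+a/k)X_t,$$

where $\theta_t$ obeys (2) for the series $X_t$. Substituting the control rule gives

$$X_{t+1}=-kzX_t+(1-k)\,\theta_t^\top x_t .$$

This is the noise-free model (1), with $\rho=1-k$, $\delta_1=-b_1/\hat b$ and $\delta_2=0$. By the proof of Proposition 1, it has an explosive cycle for an open and dense set of parameters.

With noise, the normalized state is updated by a smooth function of itself and $w_{t+1}/X_t$. The probability bound in Lemma 1 therefore applies to initial states in $U$ with $|X_0|$ large. Along the resulting paths, $|y_t|\ge|X_t|/2$. ∎

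### 4.2 Two Markets and One Lag

Consider two markets with no structural link:

$$y_{i,t}=\delta_iy_{i,t-1}+\rho_iy^e_{i,t}+w_{i,t},\qquad i=1,2 .$$

The shock vectors are i.i.d., with finite variance and support $\mathbb R^2$. The agents allow each price to predict the other. They forecast $y_t^e=\Theta_{t-1}y_{t-1}$, where $\Theta_t$ is the recursive least-squares estimate of a first-order vector autoregression.

**Proposition 3.** *Let $\rho_i=\varepsilon j_i$, where $j_1$ and $j_2$ are distinct and nonzero, and $\delta_1/j_1\ne\delta_2/j_2$. For every sufficiently small $\varepsilon\ne0$ and every initial condition, there is positive probability that $\log|y_{i,t}|\sim t\log t$ for both $i$.*

**Proof.** Multiply and divide vectors componentwise, identify scalars with constant vectors, and write $[x]=x_1-x_2$.

Let $p=y_{t-1}/y_{t-2}$ and $q=y_t/y_{t-1}$. Write $q=c_1+c_2/p$ with scalars $c_1,c_2$. The matrix that fits the last two observations exactly forecasts the growth vector

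$$f(p,q)=c_1+\frac{c_2}q=q+\frac{[q]}{[1/p]}\Big(\frac1q-\frac1p\Big).$$

When $[p],[q]\ne0$, this vector is characterized by

$$[f]=[q][1/q]/[1/p],\qquad [qf]=[q][pq]/[p]. \tag{18}$$

First ignore $\delta$, the noise and all older observations. The two-period map $H$ is then $p'=\rho f(p,q)$, $q'=\rho f(q,p')$. It is homogeneous of degree one.

To find a fixed point, set $q=1-p$ and $K=p_1p_2+q_1q_2$, and solve

$$pq/K=\rho/(1+\rho).$$

The implicit function theorem gives a solution $p=\rho+O(\varepsilon^2)$. Since $1/\rho=K/(pq)-1$ and $[q]=-[p]$, we have

$$[p/\rho]=[p]\,p_1p_2/(q_1q_2),\qquad [qp/\rho]=-[pq].$$

By (18), $p/\rho=f(p,q)$. By symmetry, $q/\rho=f(q,p)$. Thus $H$ has a fixed point $z^*$, and every nonzero multiple of $z^*$ is fixed as well.

Use the linear coordinates $p=\varepsilon P$ and $q=r+\varepsilon Aj$, where $r$ and $A$ are scalars. Then $f=r+O(\varepsilon)$ and $[f]=O(\varepsilon^3)$. Moreover,

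$$q'=\rho p'+\frac{c}{f}-\frac{\rho c}{q},\qquad c=\frac{[p']}{[1/q]}=-\frac{r^3}{A}+O(\varepsilon). \tag{19}$$

Hence $H$ extends analytically to $\varepsilon=0$, where

$$H(P,A,r)=(jr,\ r^2/A,\ -r^2/A),\qquad z^*=(j,-1,1).$$

There, its derivative at $z^*$ has eigenvalues $1,0,0,0$. For small $\varepsilon$, let $\ell$ be the left eigenvector for the eigenvalue $1$, normalized by $\ell(z^*)=1$. Then $\ell=2\,dr+dA+O(\varepsilon)$. On $\ker\ell$, the derivative contracts by a factor below $1/4$ in a suitable norm.

Now restore $\delta$. It is added to $p'$ and $q'$, and it replaces $f$ by $f+\delta/\rho$ in (19). At $z^*$, its first-order effect on $A'$ is $-[\delta/j]/(\varepsilon^2[j])+O(1/\varepsilon)$. Its effects on $P'$ and $r'$ are $O(1/\varepsilon)$. Its first-order effect on $\ell$ is therefore

$$\lambda=-\frac{[\delta/j]}{\varepsilon^2[j]}+O(1/\varepsilon)\ne0 .$$

Fix $\varepsilon$, and let constants depend on it from now on. Consider states $s(z^*+x)$, with $x\in\ker\ell$ small and $|s|$ large, reached after a long run of such states with slowly varying $s$. Divide all data by $y_{t-2}$.

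The last two regressors are then $1$ and $p$. Their moment matrix is bounded below, and the exact-fit matrix has norm $O(|s|)$. The earlier regressors decrease geometrically from size $O(1/|s|)$, and their residuals under the exact fit decrease from size $O(1)$. The initial condition is negligible after a long run. By the normal equations, least squares differs from the exact fit by $O(1/|s|)$, and so does the forecast growth vector.

As long as $|w_{t+1}/y_t|\le1/|s|$, the actual two-period dynamics therefore satisfy

$$s'=s+\lambda+O\big(|s||x|^2+|x|+1/|s|\big),\qquad |x'|\le|x|/2+C/|s| .$$

The region where $|x|<4C/|s|$, $|s|$ is large and $s\lambda>0$ is invariant. In this region $|s|$ grows linearly, which gives $\log|y_{i,t}|\sim t\log t$.

To enter the region, prescribe a long path whose growth vectors repeat $s_0z^*$, with $s_0\lambda>0$ and $|s_0|$ large. As in Lemma 1, a neighborhood of this path has positive probability. Conditional on it, Markov's inequality shows that the required bounds on all later shocks hold with probability close to one. ∎

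## 5 Conclusion

Uniqueness of equilibrium, a correct lag length and arbitrarily weak feedback do not together guarantee that least-squares learning converges. Least squares can respond to nearly collinear data strongly enough to offset any small feedback coefficient, and agents who act on their estimates can keep producing such data. A general almost-sure convergence theorem for these models must therefore modify the algorithm, as the projection facility does. For the same reason, the exact gain in the Guo–Chen stability theorem cannot be replaced by a sufficiently accurate guess.

Two questions remain. The scalar construction uses $\rho<0$, so it does not cover a single market with weak positive feedback. I also do not know whether learning converges almost surely for a set of two-lag economies of positive Lebesgue measure. Proposition 1 shows that, among stationary economies with weak negative feedback, any such set is nowhere dense.
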